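# Higher-order hydrodynamics and fluctuations from the density field alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Sau proved a hydrodynamic limit and an equilibrium fluctuation theorem for the $k$th-order fields of symmetric exclusion, independent walkers and symmetric inclusion on $\mathbb Z^d$. We give a short proof of both theorems, including the case $k=1$. The $k$th-order field is the $k$th tensor power of the density field, up to an error of order $N^{-d}$ that is locally uniform in time. The density field is a continuous function of its initial value and one martingale, up to an error of order $N^{-2}$. Both theorems follow by continuous mapping.

## 1. Statements and previous work

### The model

Fix $d,\alpha\in\mathbb N$ and $\sigma\in\{-1,0,1\}$. A configuration is a function $\eta:\mathbb Z^d\to\mathbb N_0$ of at most polynomial growth, with $\eta\le\alpha$ if $\sigma=-1$. In the process $\eta^N_t$, a particle jumps from $x$ to a neighbour $y\sim x$ at rate $N^2c_{xy}(\eta)$, where
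$$c_{xy}(\eta)=\tfrac12\,\eta(x)\bigl(\alpha+\sigma\eta(y)\bigr).$$
This normalization gives the limiting coefficients stated in [CS]. The generator printed in the arXiv version of [CS] has four times these rates, which only changes the unit of time.

We take the process as given, and use the following standard features of its construction (see [DP, Ch. 2] and [GRV]).

- The coordinates are càdlàg, and one particle jumps at a time.
- Dynkin's formula holds for local polynomials.
- From a fixed configuration, each moment of $\eta^N_t(x)$ grows at most polynomially in $x$, locally uniformly in $t$.

For $\mathbf x\in(\mathbb Z^d)^k$, let $r_i=\#\{j<i:x_j=x_i\}$ and
$$[\eta]_{\mathbf x}=\prod_{i=1}^k(\eta(x_i)-r_i),\qquad \pi(\mathbf x)=\prod_{i=1}^k(\alpha+\sigma r_i).$$
Let $\theta\ge0$, with $\theta\le1$ if $\sigma=-1$. The process has an invariant product measure $\mu_\theta$, with binomial, Poisson or negative binomial marginals, for which $E_{\mu_\theta}[\eta]_{\mathbf x}=\theta^k\pi(\mathbf x)$. The one-site mean and variance are
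$$\rho=\alpha\theta,\qquad \chi=\alpha\theta(1+\sigma\theta).$$

Let $\mathcal S_k=\mathcal S(\mathbb R^{kd})$, with strong dual $\mathcal S_k'$. The *$k$th-order field* is
$$X^{k,N}_t=N^{-kd}\sum_{\mathbf x}[\eta^N_t]_{\mathbf x}\,\delta_{\mathbf x/N},$$
and $X^N=X^{1,N}$ is the density field. In every dimension we write $A=\frac\alpha2\Delta$ and $P_t=e^{tA}$, and $(\cdot,\cdot)$ is the $L^2$ inner product.

### The theorems

**Theorem 1 (hydrodynamic limit).** Fix $k$. Suppose that the initial laws $\mu^N$ satisfy the following two conditions.

(a) There is $\bar\gamma\in\mathcal S_k'$ such that $X_0^{k,N}(G)\to\bar\gamma(G)$ in probability for every $G\in\mathcal S_k$.

(b) For some $\theta$, $E_{\mu^N}[\eta]_{\mathbf x}\le\theta^\ell\pi(\mathbf x)$ for all $N$, all $\mathbf x\in(\mathbb Z^d)^\ell$ and $\ell=1,2$.

Then $X^{k,N}$ converges in law in $D([0,\infty),\mathcal S_k')$ to $\gamma_t=P_t\bar\gamma$. This is the unique continuous $\mathcal S_k'$-valued solution of
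$$\gamma_t(G)=\bar\gamma(G)+\int_0^t\gamma_s(AG)\,ds,\qquad G\in\mathcal S_k.\tag{1}$$

For $G\in\mathcal S_k$, define $\bar G\in\mathcal S_1$ by
$$\bar G(u)=\rho^{k-1}\sum_{i=1}^k\int G(u_1,\dots,u_{i-1},u,u_{i+1},\dots,u_k)\prod_{j\ne i}du_j .$$

**Theorem 2 (equilibrium fluctuations).** Start the process from $\mu_\theta$. Then
$$Y^{k,N}=N^{d/2}\bigl(X^{k,N}-EX^{k,N}\bigr)$$
converges in law in $D([0,\infty),\mathcal S_k')$ to a continuous stationary Gaussian process $Y^{(k)}$. Among continuous $\mathcal S_k'$-valued processes, its law is uniquely characterized by two properties.

(A) $Y_0^{(k)}$ is centred Gaussian with covariance $\chi(\bar G,\bar H)$.

(B) For every $G\in\mathcal S_k$, both
$$\mathcal M_t(G)=Y_t^{(k)}(G)-Y_0^{(k)}(G)-\int_0^tY_s^{(k)}(AG)\,ds$$
and $\mathcal M_t(G)^2-t\alpha\chi\|\nabla\bar G\|_{L^2}^2$ are martingales.

For $G=g_1\otimes\dots\otimes g_k$ we have $\bar G=\sum_i g_i\prod_{j\ne i}\int\rho g_j$. Substituting this in (A) and (B) gives exactly the double sums by which [CS] expresses the covariance and the quadratic variation.

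### What was known

Both theorems are due to Chen and Sau [CS], who assume (b) for all $\ell$. The case $k=1$ is classical; see [DP, KL]. Ayala, Carinci and Redig [ACR] treat differently centred fields at a different scale. I know of no proof for general $k$ other than that of [CS].

That proof runs the martingale method at order $k$. It expands products of fields of arbitrary orders, and estimates the drift and carré du champ using dual generators with up to $2k$ particles. It then passes from product test functions to general ones. It relies on Mitoma's tightness criterion and on the Holley–Stroock uniqueness theorem.

### What is new

The proof below uses none of these steps, and it quotes no scaling limit for any particle system. Dependence on $k$ is handled by a one-line recursion and a telescoping sum. The generator is applied only to polynomials of degree at most two. The outside tools are textbook ones, chiefly Hermite expansions and the ordinary and martingale central limit theorems.

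The proof also gives more than the original statements.

- Two moments suffice in (b), whatever $k$ is.
- Convergence holds in a Banach norm, with the explicit error terms (9) and (11).
- All the fluctuation limits are images of one Ornstein–Uhlenbeck process: $Y_t^{(k)}(G)=Y^{(1)}_t(\bar G)$.

The ingredients have precedents. Comparing U-statistics with tensor powers and then linearizing goes back to Hoeffding [H] and von Mises [vM]; see [DPR] for U-statistics of other particle systems. Chen and Sau use such a linearization at a single time, to show that their one-time marginals are Gaussian. For weak convergence through the solution map of a linear equation, see [KP, F]. The point here is that both reductions hold on path space, and together they replace the entire higher-order martingale analysis.

## 2. Paths and error terms

### Duhamel's formula

A *path* is a map $Z:[0,\infty)\to\mathcal S_k'$ such that each $t\mapsto Z_t(G)$ is càdlàg. We regard distributions as constant paths. Define paths $KZ$ and $JZ$ by
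$$(KZ)_t(G)=Z_t(G)-\int_0^tZ_s(AG)\,ds,\qquad (JZ)_t(G)=Z_t(G)+\int_0^tZ_s(AP_{t-s}G)\,ds.$$
If $Z$ is constant, then $(JZ)_t=P_tZ$.

**Lemma 1.** *The maps $J$ and $K$ are inverse to each other.*

*Proof.* By Banach–Steinhaus, $\{Z_s:s\le t\}$ is equicontinuous, so we may use Fubini's theorem. It shows that both $(JKZ)_t(G)$ and $(KJZ)_t(G)$ equal
$$Z_t(G)+\int_0^tZ_s\Bigl(AP_{t-s}G-AG-\int_0^{t-s}A^2P_rG\,dr\Bigr)ds .$$
The test function in parentheses is zero. ∎

### Norms

Let $h_n$, $n\in\mathbb N_0^{kd}$, be the Hermite basis of $L^2(\mathbb R^{kd})$. Put $\lambda_n=\prod_{i=1}^{kd}(1+n_i)$, so that $\sum_n\lambda_n^{-2}<\infty$. For $p\in\mathbb N$, set
$$|G|_p=\sup_n\lambda_n^p|(G,h_n)|,\qquad \|Z\|_p=\sum_n\lambda_n^{-p}|Z(h_n)|.$$
The norms $|\cdot|_p$ generate the Schwartz topology, and Hermite series converge in that topology [RS, Appendix to V.3]. Also, tensor products of Hermite functions are Hermite functions. Hence
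$$|Z(G)|\le\|Z\|_p\,|G|_p,\qquad \|Z\otimes Z'\|_p=\|Z\|_p\,\|Z'\|_p.\tag{2}$$
The space $B_p=\{Z:\|Z\|_p<\infty\}$ is a copy of $\ell^1$, continuously embedded in $\mathcal S_k'$. Every tempered distribution lies in some $B_p$.

For a path $Z$, write $\|Z\|_{p,T}=\sup_{t\le T}\|Z_t\|_p$. Let $\Pi_r$ be the projection onto the finitely many $h_n$ with $\lambda_n\le r$. Then
$$\|Z-\Pi_rZ\|_{p+1,T}\le\|Z\|_{p,T}/r.\tag{3}$$
So a path that is locally bounded in $B_p$ is càdlàg in $B_{p+1}$, and it is continuous there if its coordinates are continuous.

For random paths we use two notations.

- $Z^N=O(a_N)$ means that there is $p$ such that, for each $T$, the real random variables $\|Z^N\|_{p,T}/a_N$ are tight.
- $Z^N\Rightarrow Z$ means that, for some $p$, $Z$ is continuous in $B_p$ and $Z^N\to Z$ in law in $D([0,\infty),B_p)$.

Both statements remain true when $p$ is increased. The second implies convergence in law in $D([0,\infty),\mathcal S_k')$. By Slutsky's lemma, it is unaffected by adding $O(a_N)$ with $a_N\to0$.

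**Lemma 2.**

(i) *If there is $q$ such that $E\sup_{t\le T}|Z_t^N(G)|\le C_Ta_N|G|_q$ for all $G,N,T$, then $Z^N=O(a_N)$.*

(ii) *$O(a_N)\otimes O(b_N)=O(a_Nb_N)$.*

(iii) *Let $L$ be $J$, or the transpose of a continuous linear map between Schwartz spaces. Then $L$ preserves $O(a_N)$ and $\Rightarrow$.*

(iv) *Let $Z^N=O(1)$, and let $Z$ be a continuous process in some $B_p$. If every finite family of Hermite coordinates of $Z^N$ converges in law, in Skorokhod space, to that of $Z$, then $Z^N\Rightarrow Z$.*

*Proof.* For (i), take $G=h_n$, multiply by $\lambda_n^{-q-2}$ and sum over $n$. Part (ii) follows from (2).

For (iii), note that $P_t$ is bounded, uniformly for $t\le T$, in each of the usual norms $\max_{|\beta|\le m}\sup_u(1+|u|)^m|\partial^\beta G(u)|$. So in both cases, for each $p$ there is $q$, independent of $T$, such that
$$\sup_{t\le T}|(LZ)_t(G)|\le C_T\|Z\|_{p,T}\,|G|_q.$$
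Summing as in (i) gives $\|LZ\|_{q+2,T}\le C_T'\|Z\|_{p,T}$. Thus $L$ preserves $O(a_N)$. It also maps $D([0,\infty),B_p)$ to $D([0,\infty),B_{q+3})$, and continuous paths to continuous paths. Skorokhod convergence to a continuous path is locally uniform, so the continuous mapping theorem applies.

For (iv), the hypothesis gives $\Pi_rZ^N\Rightarrow\Pi_rZ$ for each $r$. By (3), for large $p$ the truncation errors in $\|\cdot\|_{p+1,T}$ tend to zero in probability as $r\to\infty$, uniformly in $N$. The same holds for $Z$. The approximation theorem for weak convergence [B, Theorem 3.2] gives the claim. ∎

## 3. Higher-order fields are almost tensor powers

Let $\rho_N=\rho N^{-d}\sum_x\delta_{x/N}$, and identify the constant $\rho$ with the measure $\rho\,du$. The error bound for Riemann sums gives $\rho_N=\rho+O(N^{-1})$.

**Lemma 3.** *If $X^N=O(1)$, then for every $k$,*
$$X^{k,N}=(X^N)^{\otimes k}+O(N^{-d}).$$
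*Under $\mu_\theta$, we also have $EX^{k,N}=\rho_N^{\otimes k}+O(N^{-d})$.*

*Proof.* For $i\le k$, let $\iota_i$ be the transpose of the continuous map $\mathcal S_{k+1}\to\mathcal S_k$ that sends $G$ to $G(u_1,\dots,u_k,u_i)$. By definition,
$$[\eta]_{(\mathbf x,y)}=[\eta]_{\mathbf x}\Bigl(\eta(y)-\sum_{i=1}^k\mathbf 1_{y=x_i}\Bigr).$$
In terms of fields, this says
$$X^{k+1,N}=X^{k,N}\otimes X^N-N^{-d}\sum_{i=1}^k\iota_iX^{k,N}.$$
The first claim follows by induction, using Lemma 2(ii) and (iii). In the same way, the definition of $\pi$ gives
$$EX^{k+1,N}=EX^{k,N}\otimes\rho_N+\sigma\theta N^{-d}\sum_{i=1}^k\iota_iEX^{k,N},$$
and the same induction proves the second claim. ∎

## 4. The density field

Assume (b), which holds in particular for $\mu_\theta$. The computations in this section are standard, and we include them for completeness.

### A moment bound

We claim that
$$E\eta_t^N(x)+Ec_{xy}(\eta^N_t)\le C\qquad\text{for all }N,\ t,\ x\sim y.\tag{4}$$
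This comes from self-duality with one and two particles (cf. [GRV]), which we verify directly. Write the generator as $\frac{N^2}2\sum L_{xy}$, with the sum over unoriented bonds. The interaction terms cancel in
$$L_{xy}\eta(x)=\alpha(\eta(y)-\eta(x)).\tag{5}$$
If $\sigma=1$, put $F_{xy}=[\eta]_{(x,y)}/\pi(x,y)$. For $x\sim y$ and $z\ne x,y$, direct computation gives
$$
\begin{aligned}
L_{xy}F_{xx}&=2\alpha(F_{xy}-F_{xx}),\\
L_{xy}F_{xy}&=(\alpha+1)(F_{xx}+F_{yy}-2F_{xy}),\\
L_{xy}F_{xz}&=\alpha(F_{yz}-F_{xz}).
\end{aligned}
$$
Start from a fixed configuration. The function $x\mapsto E\eta^N_t(x)$ and, if $\sigma=1$, the function $(x,y)\mapsto EF_{xy}(\eta^N_t)$ then each solve an equation $\dot v=Qv$. Here $Q$ is a Markov generator with bounded rates and bounded range. Such a $Q$ is bounded in every polynomially weighted supremum norm, so $v_t=e^{tQ}v_0$.

The matrix $e^{tQ}$ is stochastic. Averaging over $\mu^N$ therefore gives $E\eta_t^N(x)\le\alpha\theta$ and, if $\sigma=1$, $EF_{xy}(\eta_t^N)\le\theta^2$. Since $c_{xy}\le\alpha\eta(x)/2$ when $\sigma\le0$, this proves (4) in all cases.

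### The martingale

For $g\in\mathcal S_1$ and lattice unit vectors $e$, put
$$\nabla_e^Ng(u)=N\bigl(g(u+e/N)-g(u)\bigr),\qquad A_Ng=\frac{\alpha N}2\sum_{|e|=1}\nabla^N_eg.$$
By Taylor's formula, there is $q$ such that
$$|g(u)|+|\nabla_e^Ng(u)|+N^2|(A_N-A)g(u)|\le C|g|_q\,(1+|u|)^{-d-1}.\tag{6}$$
Define $M^N$ by
$$X_t^N(g)=X_0^N(g)+\int_0^tX_s^N(A_Ng)\,ds+N^{-d/2}M_t^N(g).\tag{7}$$
By (4), (5) and Dynkin's formula, $M^N(g)$ is a square-integrable martingale with
$$\langle M^N(g)\rangle_t=\int_0^t\Gamma_s^N(g)\,ds,\qquad \Gamma_s^N(g)=N^{-d}\sum_x\sum_{|e|=1}c_{x,x+e}(\eta_s^N)\bigl(\nabla_e^Ng(x/N)\bigr)^2.\tag{8}$$

Dynkin's formula gives this first for compactly supported $g$. That case, with (4) and Doob's inequality, shows that $\sup_xE\sup_{t\le T}\eta_t^N(x)<\infty$ for fixed $N$ and $T$. Hence $\sum_x(1+|x|)^{-d-1}\sup_{t\le T}\eta^N_t(x)$ is almost surely finite, so $X^N$ and $M^N$ are paths. For general $g$, use smooth cutoffs. The terms of (7) converge locally uniformly almost surely. By (4) and (6), the martingales converge in $L^2$ and their brackets converge in $L^1$.

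By (4), (6) and Doob's inequality, both $E|X_0^N(g)|$ and $E\sup_{t\le T}|M_t^N(g)|$ are at most $C_T|g|_q$. So Lemma 2(i) gives
$$X_0^N=O(1),\qquad M^N=O(1).$$

## 5. Proof of Theorem 1

Put $\varepsilon_N=N^{-d/2}+N^{-2}$. By (4) and (6),
$$E|X_s^N((A_N-A)g)|\le CN^{-2}|g|_q.$$
Thus (7) and Lemma 2(i) give $KX^N=X_0^N+O(\varepsilon_N)$. Applying $J$, we get
$$X^N=JX_0^N+O(\varepsilon_N),$$
and in particular $X^N=O(1)$.

The heat semigroup on $\mathbb R^{kd}$ is the $k$th tensor power of the one on $\mathbb R^d$. Using Lemma 3 first for the whole path and then at time zero, we obtain
$$X^{k,N}=(JX_0^N)^{\otimes k}+O(\varepsilon_N)=J\bigl((X_0^N)^{\otimes k}\bigr)+O(\varepsilon_N)=JX_0^{k,N}+O(\varepsilon_N).\tag{9}$$

Lemma 3 also gives $X_0^{k,N}=O(1)$. By (a) and Lemma 2(iv), $X_0^{k,N}\Rightarrow\bar\gamma$ as constant paths. Hence $X^{k,N}\Rightarrow J\bar\gamma=(P_t\bar\gamma)_{t\ge0}$. Finally, equation (1) says $K\gamma=\bar\gamma$, and by Lemma 1 its unique solution is $J\bar\gamma$. ∎

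## 6. Proof of Theorem 2

We use the following form of the martingale central limit theorem [EK, Theorem 7.1.4].

> Let $m^N$ be square-integrable $\mathbb R^j$-valued martingales starting at $0$, with continuous predictable brackets. Suppose that their jumps are bounded by constants tending to $0$, and that $\langle m^N\rangle_t\to t\Sigma$ in probability for each $t$, where $\Sigma$ is a deterministic matrix. Then $m^N$ converges in law in $D([0,\infty),\mathbb R^j)$ to Brownian motion with covariance $\Sigma$.

We first construct the limiting noise. Take standard normal variables $\zeta_n$ and standard Brownian motions $\beta_n^i$, all independent, for $n\in\mathbb N_0^d$ and $1\le i\le d$. Since $\sum_n\lambda_n^{-2}<\infty$, the series $\zeta=\sum_n\zeta_nh_n$ and $W^i_t=\sum_n\beta_n^i(t)h_n$ converge almost surely in $B_2$, locally uniformly in $t$. Put
$$U_t=\sqrt\chi\,\zeta+\sqrt{\alpha\chi}\,\sum_{i=1}^d\partial_iW_t^i.$$
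This is a centred Gaussian process, continuous in some $B_p$. The variable $U_0$ has covariance $\chi(f,g)$. The process $U-U_0$ is independent of $U_0$ and has covariance $(s\wedge t)\,\alpha\chi(\nabla f,\nabla g)$.

### Step 1: order one

Let $Y^N=Y^{1,N}=N^{d/2}(X^N-\rho_N)$. By stationarity and independence of the sites,
$$EY_s^N(f)^2=\chi N^{-d}\sum_xf(x/N)^2.$$
So (6) gives $E|Y_s^N((A_N-A)g)|\le CN^{-2}|g|_q$. Since $\rho_N(A_Ng)=0$, equation (7) and Lemma 2(i) yield
$$KY^N=Y_0^N+M^N+O(N^{-2}),\qquad Y_0^N+M^N=O(1).\tag{10}$$

We claim that $Y_0^N+M^N\Rightarrow U$. Fix a finite vector $\mathbf g$ of test functions.

The vector $Y_0^N(\mathbf g)$ is a sum of independent centred terms whose third absolute moments add up to at most $CN^{-d/2}$. By Lyapunov's central limit theorem, it converges in law to $U_0(\mathbf g)$.

Next, $Ec_{xy}=\alpha\chi/2$, so $E\Gamma_s^N(g)\to\alpha\chi\|\nabla g\|_{L^2}^2$ for each $g$. Terms of (8) belonging to disjoint bonds are independent, so $\operatorname{Var}\Gamma_s^N(g)\le C_gN^{-d}$. By stationarity,
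$$\langle M^N(g)\rangle_t\to t\alpha\chi\|\nabla g\|_{L^2}^2\quad\text{in }L^2.$$
Polarization gives the mixed brackets. The jumps of $M^N(g)$ are at most $N^{-d/2-1}\|\nabla g\|_\infty$. Hence $M^N(\mathbf g)$ converges in law to $(U-U_0)(\mathbf g)$.

For joint convergence, take a continuous function $\varphi$ with $1\le\varphi\le2$, and reweight the law of the process by $\varphi(Y_0^N(\mathbf g))$, normalized to have mean one. This density is measurable at time zero and bounded by $2$. So the hypotheses of the martingale central limit theorem still hold, with the same limit. Thus, for bounded continuous $\psi$,
$$E\bigl[\varphi(Y_0^N(\mathbf g))\,\psi(M^N(\mathbf g))\bigr]\longrightarrow E\varphi(U_0(\mathbf g))\;E\psi\bigl((U-U_0)(\mathbf g)\bigr).$$
By linearity this extends to all bounded continuous $\varphi$. The two limits therefore hold jointly and are independent. Lemma 2(iv) now proves the claim.

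Applying $J$ to (10), we conclude that $Y^N=O(1)$ and $Y^N\Rightarrow Y:=JU$.

### Step 2: order $k$

By Lemma 3 and telescoping,
$$
\begin{aligned}
Y^{k,N}&=N^{d/2}\bigl((X^N)^{\otimes k}-\rho_N^{\otimes k}\bigr)+O(N^{-d/2})\\
&=\sum_{i=1}^k(X^N)^{\otimes(i-1)}\otimes Y^N\otimes\rho_N^{\otimes(k-i)}+O(N^{-d/2}).
\end{aligned}
$$
Both $\rho_N$ and $X^N=\rho_N+N^{-d/2}Y^N$ equal $\rho+O(N^{-d/2}+N^{-1})$. Therefore
$$Y^{k,N}=\Lambda Y^N+O(N^{-d/2}+N^{-1}),\qquad \Lambda Z:=\sum_{i=1}^k\rho^{\otimes(i-1)}\otimes Z\otimes\rho^{\otimes(k-i)}.\tag{11}$$
The map $\Lambda$ is the transpose of the continuous map $G\mapsto\bar G$. By Lemma 2(iii),
$$Y^{k,N}\Rightarrow Y^{(k)}:=\Lambda Y.$$

### Step 3: characterization of the limit

The process $Y^{(k)}$ is continuous. It is Gaussian because it is a linear image of $U$, and stationary because each $Y^{k,N}$ is stationary. Property (A) holds since $Y_0^{(k)}(G)=U_0(\bar G)$.

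The Laplacian of a Schwartz function integrates to zero, so $\overline{AG}=A\bar G$. Since $KY=U$, it follows that
$$\mathcal M_t(G)=U_t(\bar G)-U_0(\bar G).$$
This is a Brownian motion with variance $t\alpha\chi\|\nabla\bar G\|_{L^2}^2$ in the filtration of $U$, to which $Y^{(k)}$ is adapted. This proves (B).

Conversely, let $Z$ be any continuous process satisfying (A) and (B), and put $V=KZ$. By Lévy's characterization of Brownian motion, $V_t(G)-V_s(G)$ is independent of $(Z_r)_{r\le s}$, and is centred Gaussian with variance $(t-s)\alpha\chi\|\nabla\bar G\|_{L^2}^2$. Also, $V$ is linear in $G$, and the law of $V_0=Z_0$ is given by (A). These facts determine the law of $V$, and hence that of $Z=JV$. ∎
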